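\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Sums of non-commuting dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Given linear operators $s_1,\dots,s_k$ on a vector space, and a subset or subspace $A$, put
\begin{equation*}
\Sigma A:=A+s_1A+\dots+s_kA.
\end{equation*}
How small can $\Sigma A$ be when $|A|=n$? Konyagin and {\L}aba \cite{KL} raised this question for multiplication by one transcendental number, and gave examples of size $n\exp(O(\sqrt{\log n}))$. Conlon and Lim \cite{CL1} showed that these examples are optimal up to the constant. For matrices of a fixed size see \cite{CL2} and the references there. We consider operators which need not commute, acting on a space of infinite dimension, where we know of no earlier work on the question. We answer it, up to a constant in the exponent, for the generators of any finitely generated linear group acting on its group ring, and for the generators of the Weyl algebra acting on polynomials.

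Let $G$ be a group generated by $S=\{s_1,\dots,s_k\}$, with $k\geq 1$, acting on $\C[G]$ by left multiplication. Write $m(n)$ for the least size of $\Sigma A$ over sets $A\subset\C[G]$ of size $n$. For a quotient $Q$ of $G$ and a real number $l>0$, the \emph{F{\o}lner function} $F_Q(l)$ is the least size of a finite non-empty $E\subset Q$ with $|E\cup SE|\leq(1+1/l)|E|$. It is infinite if there is no such set.

\begin{theorem}\label{thm.groups}
Suppose that $G$ and $S$ are as above and $n\geq 2$.
\begin{enumerate}
\item\label{item.power} If $\mu$ is the infimum of $|E\cup SE|/|E|$ over finite non-empty $E\subset G$, then
\begin{equation*}
n^{\mu}\leq m(n)\leq n^{\mu+o(1)}.
\end{equation*}
In particular $m(n)=n^{1+o(1)}$ if and only if $G$ is amenable.
\item\label{item.fine} Suppose that $B$ is a locally finite normal subgroup of $G$ and that $Q:=G/B$ has a left-orderable subgroup of finite index. Then
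\begin{equation*}
m(n)=n^{1+\Theta(1/\ell(n))},\quad\textrm{where}\quad \ell(n):=\sup\{l>0: lF_Q(l)\leq\log n\}.
\end{equation*}
The implied constants depend only on $G$, $S$ and $B$.
\end{enumerate}
\end{theorem}

Part (\ref{item.power}) gives the exact exponent for all non-amenable groups. Part (\ref{item.fine}) applies to all finitely generated amenable linear groups, as we check in \S\ref{sec.groups}. Inserting the F{\o}lner functions found in \cite{CSC,Pit,Ers}, we get the following orders of magnitude for $\log(m(n)/n)$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$(\Z/2\Z)\wr\Z$ & $(\log n)^{1/2}$\\
nilpotent, with growth of degree $D$ & $(\log n)^{D/(D+1)}$\\
polycyclic, with exponential growth & $\log n/\log\log n$\\
$\Z\wr\Z$ & $\log n\log\log\log n/\log\log n$
\end{tabular}
\end{center}
For amenable groups not covered by (\ref{item.fine}) our arguments still give upper and lower bounds, but we do not determine the order of $\log(m(n)/n)$.

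Our second result concerns multiplication by the variables $x_i$ together with the partial derivatives $\partial_i$.

\begin{theorem}\label{thm.weyl}
Suppose that $r\geq1$ is fixed and $n$ is large. Then the least size of
\begin{equation*}
A+x_1A+\dots+x_rA+\partial_1A+\dots+\partial_rA
\end{equation*}
over sets $A\subset\C[x_1,\dots,x_r]$ of size $n$ is
\begin{equation*}
n\exp\left(\Theta_r\left((\log n)^{r/(r+1)}(\log\log n)^{1/(r+1)}\right)\right).
\end{equation*}
\end{theorem}

When $r=1$ the theorem of Conlon and Lim, applied to $A+x_1A$, gives the lower bound without the factor $\sqrt{\log\log n}$. That factor has an arithmetic source: it comes from the primes dividing the integers which differentiation produces.

The lower bound in Theorem \ref{thm.groups}(\ref{item.fine}) rests on an inverse theorem which holds for general operators.

\begin{theorem}\label{thm.main}
There is an absolute constant $C$ with the following property. Suppose that $s_1,\dots,s_k$ are linear operators on a vector space $M$ over a field of characteristic zero, with $s_1$ injective. Suppose that $A\subset M$ is finite, $|\Sigma A|\leq K|A|$ and $|A|\geq\max\{2,K^C\}$. Then there is a non-zero subspace $V$ of $M$ with
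\begin{equation*}
\dim V\leq C\log K\quad\textrm{and}\quad\dim\Sigma V\leq\left(1+\frac{2\log K}{\log|A|}\right)\dim V.
\end{equation*}
\end{theorem}

This reduces lower bounds for sums of dilates to linear isoperimetry, in the sense of Gromov \cite{Gro} and D'Adderio \cite{DA}. For example, if no non-zero subspace of finite dimension is invariant under all of the $s_i$, then $\dim\Sigma V\geq\dim V+1$, and so $K\geq\exp(c\sqrt{\log|A|})$ for an absolute $c>0$. Regarding $\R$ as a rational vector space recovers the main theorem of \cite{CL1}. The use of a Fre{\u\i}man-type theorem in this problem goes back to \cite{KL}; ours is the weak polynomial Fre{\u\i}man--Ruzsa theorem of \cite{GGMT,GMT}.

In \S\ref{sec.entropy} we attach a family of subspaces to any random vector, and in \S\ref{sec.main} we use it to prove Theorem \ref{thm.main}. Theorem \ref{thm.groups} follows in \S\ref{sec.groups}. Then \S\ref{sec.integer} estimates the entropy gained by dilating by an integer, which is the extra input for the proof of Theorem \ref{thm.weyl} in \S\ref{sec.weyl}.

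\section{Entropy and subspaces}\label{sec.entropy}

All random variables take finitely many values, $H$ denotes Shannon entropy, and logarithms are natural. For a random variable $X$ in a vector space $M$, and a subspace $V$ of $M$, put
\begin{equation*}
\phi_X(V):=H(X)-H(X\bmod V).
\end{equation*}
The pair $(X\bmod U,X\bmod V)$ determines $X\bmod(U\cap V)$, and each entry of the pair determines $X\bmod(U+V)$. Submodularity of entropy therefore gives
\begin{equation}\label{eq.super}
\phi_X(U+V)-\phi_X(U)\geq\phi_X(V)-\phi_X(U\cap V).
\end{equation}
For $\tau\geq0$ define
\begin{equation*}
\Phi_X(\tau):=\max\{\phi_X(V)-\tau\dim V:\dim V<\infty\}.
\end{equation*}
Since $\phi_X$ takes finitely many values, $\Phi_X$ is the maximum of finitely many affine functions, and so is convex and piecewise linear. It equals $H(X)$ at $0$ and vanishes for $\tau\geq H(X)$.

By (\ref{eq.super}) the intersection of two maximizing subspaces is again maximizing. Thus there is a smallest one, which we call $V_\tau(X)$. This is the construction of the Harder--Narasimhan filtration \cite{HN}, and of the principal partition of a polymatroid \cite{Fuj}, applied to $\phi_X$.

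On an open interval where $\Phi_X$ is affine, every maximizer has dimension $-\Phi_X'(\tau)$ and is a maximizer throughout the interval. Hence $\tau\mapsto V_\tau(X)$ is a step function, and
\begin{equation}\label{eq.mass}
\int_t^\infty\dim V_\tau(X)\,d\tau=\Phi_X(t)\textrm{ for }t\geq0;\quad\textrm{in particular}\quad\int_0^\infty\dim V_\tau(X)\,d\tau=H(X).
\end{equation}
No basis was chosen in the construction, and as a result these subspaces are compatible with all linear operators at once.

\begin{lemma}\label{lem.functor}
Suppose that $X$ and $Y$ are independent random variables in $M$, that $s$ is a linear operator on $M$ and that $\tau>0$. Then $sV_\tau(X)\subset V_\tau(sX+Y)$.
\end{lemma}
\begin{proof}
Write $Z:=sX+Y$, $V:=V_\tau(X)$ and $W:=V_\tau(Z)$, and let $U$ be the preimage of $W$ under $s$. The preimage of $W+sV$ is $U+V$. Conditioning on $Y$ and then using (\ref{eq.super}), we have
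\begin{align*}
\phi_Z(W+sV)-\phi_Z(W)&=H(Z\bmod W\mid Z\bmod(W+sV))\\
&\geq H(sX\bmod W\mid sX\bmod(W+sV))\\
&=\phi_X(U+V)-\phi_X(U)\\
&\geq\phi_X(V)-\phi_X(U\cap V).
\end{align*}
Suppose that $V\not\subset U$. Then $U\cap V$ is a proper subspace of the smallest maximizer $V$, so the last expression is strictly larger than
\begin{equation*}
\tau\dim(V/(U\cap V))=\tau\dim((W+sV)/W).
\end{equation*}
This is impossible, because $W$ is a maximizer for $Z$. Hence $sV\subset W$.
\end{proof}

\begin{proposition}\label{prop.integral}
Suppose that $A\subset M$ is finite and non-empty, and $X$ is uniform on $A$. Then
\begin{equation*}
\int_0^\infty\dim\Sigma V_\tau(X)\,d\tau\leq\log|\Sigma A|.
\end{equation*}
\end{proposition}
\begin{proof}
Take independent copies $X_0,\dots,X_k$ of $X$ and put $Z:=X_0+s_1X_1+\dots+s_kX_k$. Applying Lemma \ref{lem.functor} to each summand shows that $\Sigma V_\tau(X)\subset V_\tau(Z)$. By (\ref{eq.mass}) the integral is at most $H(Z)$, and $Z$ takes its values in $\Sigma A$.
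\end{proof}

\section{The proof of Theorem \ref{thm.main}}\label{sec.main}

Proposition \ref{prop.integral} already shows that some $V_\tau(X)$ is almost invariant. To bound its dimension we use the following result of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}, which builds on \cite{GMT}.

\begin{theorem}\label{thm.pfr}
Suppose that $A\subset\Z^D$ is finite and non-empty with $|A+A|\leq K|A|$. Then some $A'\subset A$ with $|A'|\geq K^{-O(1)}|A|$ has affine dimension $O(\log K)$. The implied constants are absolute.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}]
We have $|A+s_1A|\leq K|A|$ and $|s_1A|=|A|$, so Pl\"unnecke's inequality (see \cite[\S6.5]{TV}) gives $|A+A|\leq K^2|A|$. The additive group generated by $A$ is isomorphic to some $\Z^D$, since the characteristic is zero. By Theorem \ref{thm.pfr} there is a subspace $W$ of $M$, of dimension $O(\log K)$, one of whose cosets contains a set $A'\subset A$ of size at least $K^{-O(1)}|A|$. The number of cosets of $W$ which meet $A$ is then at most $|A+A'|/|A'|\leq K^{O(1)}$.

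Let $X$ be uniform on $A$, and write $\Phi$ and $V_\tau$ for $\Phi_X$ and $V_\tau(X)$. Testing the definition of $\Phi(1)$ with $W$ gives
\begin{equation*}
\Phi(0)-\Phi(1)\leq H(X\bmod W)+\dim W\leq\tfrac12C\log K
\end{equation*}
for a suitable absolute constant $C$. This has two consequences. First, by convexity,
\begin{equation*}
\dim V_\tau=-\Phi'(\tau)\leq\Phi(0)-\Phi(1)\leq C\log K
\end{equation*}
for all but finitely many $\tau\geq1$. Secondly, by (\ref{eq.mass}) and the hypothesis $|A|\geq K^C$,
\begin{equation*}
\int_1^\infty\dim V_\tau\,d\tau=\Phi(1)\geq\tfrac12\log|A|>0.
\end{equation*}
On the other hand $V_\tau\subset\Sigma V_\tau$ for every $\tau$, so Proposition \ref{prop.integral} and (\ref{eq.mass}) give
\begin{equation*}
\int_1^\infty(\dim\Sigma V_\tau-\dim V_\tau)\,d\tau\leq\log|\Sigma A|-\log|A|\leq\log K.
\end{equation*}
Comparing these two integrals, there is a set of $\tau\geq1$ of positive measure on which $V_\tau\neq0$ and
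\begin{equation*}
\dim\Sigma V_\tau-\dim V_\tau\leq\frac{2\log K}{\log|A|}\dim V_\tau.
\end{equation*}
All but finitely many of these $\tau$ give a subspace of the required kind.
\end{proof}

\section{Group rings: the proof of Theorem \ref{thm.groups}}\label{sec.groups}

We need two ways of passing from a subspace to a set, and one construction. The ideas in the first two lemmas are known, and we include proofs of the forms that we use. The first is a quantitative version of the fact that $\C[G]$ is amenable only if $G$ is; see Elek \cite{Ele}, Bartholdi \cite{Bar} and Gromov \cite{Gro}.

\begin{lemma}\label{lem.projection}
Every subspace $V$ of $\C[G]$ of finite dimension has $\dim\Sigma V\geq\mu\dim V$.
\end{lemma}
\begin{proof}
Give $\C[G]$ the inner product for which $G$ is an orthonormal basis. Let $p_V(g)$ be the squared length of the orthogonal projection of $g$ onto $V$. The function $p_V$ has finite support and total sum $\dim V$. It increases with $V$, and $p_{sV}(sg)=p_V(g)$. So if $t>0$ and $E_t:=\{p_V>t\}$, then $\{p_{\Sigma V}>t\}$ contains $E_t\cup SE_t$, which has at least $\mu|E_t|$ elements. Integrating over $t$ gives the result.
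\end{proof}

The second lemma also controls the size of the set. It adapts Gromov's leading term argument for orderable groups \cite{Gro}. For the rest of this section implied constants may depend on $G$, $S$ and $B$, and $\pi:G\to Q$ is the quotient map.

\begin{lemma}\label{lem.leading}
Suppose that $Q$ has a left-orderable subgroup $Q_0$ of finite index. Suppose that $V$ is a non-zero subspace of $\C[G]$ of finite dimension with $\dim\Sigma V\leq(1+\epsilon)\dim V$. Then there is a non-empty $E\subset Q$ with
\begin{equation*}
|E|=O(\dim V)\quad\textrm{and}\quad|E\cup SE|\leq(1+O(\epsilon))|E|.
\end{equation*}
\end{lemma}
\begin{proof}
Put $\delta(g):=\dim(V+gV)-\dim V$. Then $\delta(g^{-1})=\delta(g)$ and $\delta(gg')\leq\delta(g)+\delta(g')$, so $\delta(g)\leq|g|\epsilon\dim V$, where $|g|$ is the word length.

Order the right cosets of $Q_0$ arbitrarily, and transport the order on $Q_0$ to each of them. This gives a total order on $Q$ which is preserved by left multiplication by $Q_0$. Let $M_{\leq q}$ be the span of $\{g:\pi(g)\leq q\}$, and define $M_{<q}$ similarly. For a subspace $U$ of finite dimension, let $\rho_U(q)$ be the dimension of the image of $U\cap M_{\leq q}$ in $M_{\leq q}/M_{<q}$. Then $\rho_U$ has total sum $\dim U$ and increases with $U$.

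Let $Q$ act on functions by $(t\rho)(q):=\rho(t^{-1}q)$. If $t=\pi(g)$ lies in $Q_0$ then $\rho_{gV}=t\rho_V$. Both this function and $\rho_V$ are bounded by $\rho_{V+gV}$, whence
\begin{equation}\label{eq.rho}
\|t\rho_V-\rho_V\|_1\leq2\delta(g)\leq2|g|\epsilon\dim V.
\end{equation}
Fix a set $Y$ of representatives for the left cosets of $Q_0$, and put $\sigma:=\sum_{y\in Y}y\rho_V$. For $s\in S$ and $y\in Y$ we can write $\pi(s)y=y't$, where $y\mapsto y'$ permutes $Y$ and $t$ belongs to a fixed finite subset of $Q_0$. Thus (\ref{eq.rho}) gives $\|\pi(s)\sigma-\sigma\|_1=O(\epsilon\dim V)$.

The function $\sigma$ takes non-negative integer values, so its level sets $E_j:=\{\sigma\geq j\}$ satisfy
\begin{equation*}
\sum_{j\geq1}|E_j|=|Y|\dim V\quad\textrm{and}\quad\sum_{j\geq1}\sum_{s\in S}|sE_j\setminus E_j|=O(\epsilon\dim V).
\end{equation*}
By averaging, one of the non-empty $E_j$ has the required properties.
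\end{proof}

The construction is a box, spanned by vectors which have been averaged over a finite subgroup. The same averaging is behind the examples of groups with small linear isoperimetric profile in \cite{Gro}.

\begin{lemma}\label{lem.box}
Suppose that $B$ is a locally finite normal subgroup of $G$, and $E\subset G/B$ is finite and non-empty. Then
\begin{equation*}
m(n)\leq(2k+2)^{(k+1)|E|}\,n^{|E\cup SE|/|E|}.
\end{equation*}
\end{lemma}
\begin{proof}
Choose a lift $g_q\in G$ of each $q\in E\cup SE$. The elements $g_{sq}^{-1}sg_q$, for $s\in S$ and $q\in E$, generate a finite subgroup $B_0$ of $B$. The vectors $v_q:=\sum_{b\in B_0}g_qb$ have disjoint supports, and $sv_q=v_{sq}$ for all $s\in S$ and $q\in E$.

Put $R:=\lceil n^{1/|E|}\rceil\leq2n^{1/|E|}$. Let $A$ consist of any $n$ of the vectors $\sum_{q\in E}a_qv_q$ with integer coefficients $0\leq a_q<R$. Every element of $\Sigma A$ is a combination of the $v_q$, $q\in E\cup SE$, with integer coefficients in $[0,(k+1)R)$. Hence $|\Sigma A|\leq((k+1)R)^{|E\cup SE|}$, and the bound follows since $|E\cup SE|\leq(k+1)|E|$.
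\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.groups}]
The lower bound in (\ref{item.power}) follows from Proposition \ref{prop.integral}, Lemma \ref{lem.projection} and (\ref{eq.mass}). The upper bound is Lemma \ref{lem.box} with $B$ trivial. By F{\o}lner's criterion, $\mu=1$ exactly when $G$ is amenable.

For (\ref{item.fine}), note that $F_Q$ is non-decreasing and $F_Q(1/k)=1$, so
\begin{equation}\label{eq.ell}
\min\{1/k,\log2\}\leq\ell(n)\leq\log n.
\end{equation}
Choose $l\geq\ell(n)/2$ with $lF_Q(l)\leq\log n$, and apply Lemma \ref{lem.box} to a set attaining $F_Q(l)$. This gives $m(n)\leq n^{1+O(1/l)}$, which is the upper bound.

For the lower bound write $m(n)=n^{1+1/l}$ with $l>0$. This is possible because $|A+s_1A|\geq2|A|-1$ in a torsion-free abelian group. We must show that $l=O(\ell(n))$. If $l$ is smaller than the constant in Theorem \ref{thm.main}, this follows from (\ref{eq.ell}). Otherwise that theorem, with $K=n^{1/l}$, gives a non-zero $V$ such that
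\begin{equation*}
\dim V=O(l^{-1}\log n)\quad\textrm{and}\quad\dim\Sigma V\leq(1+2/l)\dim V.
\end{equation*}
By Lemma \ref{lem.leading} there is a constant $C'$ with $F_Q(l/C')\leq C'l^{-1}\log n$, and therefore $\ell(n)\geq l/C'$.
\end{proof}

It remains to check that part (\ref{item.fine}) applies to every finitely generated amenable linear group $G$. By the Tits alternative and the Lie--Kolchin--Mal'cev theorem (see \cite{Weh}), $G$ has a normal subgroup $G_1$ of finite index which is triangularizable over an algebraically closed field. The unipotent elements of $G_1$ form a normal subgroup $U$ of $G$, and $G_1/U$ is finitely generated and abelian.

In positive characteristic $U$ is locally finite, and we take $B=U$. In characteristic zero $U$ is torsion-free and nilpotent, and hence left-orderable. An extension of one left-orderable group by another is left-orderable, so $G_1$ has a left-orderable subgroup of finite index and we take $B$ to be trivial.

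\section{Dilation by an integer}\label{sec.integer}

We use the entropic distance of Ruzsa \cite{Ruz} and Tao \cite{Tao}. For random variables $U$ and $V$ in an abelian group it is
\begin{equation*}
d(U;V):=H(U'-V')-\tfrac12H(U)-\tfrac12H(V),
\end{equation*}
where $U'$ and $V'$ are independent copies of $U$ and $V$. It is symmetric, satisfies the triangle inequality, and has $|H(U)-H(V)|\leq2d(U;V)$. We write $d(U|Y;V|Z)$ for the average of $d((U|Y=y);(V|Z=z))$, where $y$ and $z$ are drawn independently from the laws of $Y$ and $Z$. By averaging, the three properties also hold in conditional form.

The following is \cite[Proposition 1.3]{GMT}.

\begin{proposition}\label{prop.99}
There is an absolute $\epsilon_0>0$ such that if $d(U;V)\leq\epsilon_0$, then $d(U;U_\Gamma)=O(d(U;V))$ for the uniform variable $U_\Gamma$ on some finite subgroup $\Gamma$.
\end{proposition}

\begin{lemma}\label{lem.growth}
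Suppose that $U$ and $Y$ are jointly distributed. Suppose that either $U$ takes values in $\C$, or $U$ takes values in $\Z/p\Z$ for a prime $p$ and $H(U|Y)\leq\frac12\log p$. Then
\begin{equation*}
d(U|Y;U|Y)\gg\min\{1,H(U|Y)\}.
\end{equation*}
\end{lemma}
\begin{proof}
Write $\delta$ for the left hand side, which we may assume is smaller than a suitable absolute constant, and write $U_y$ for $(U|Y=y)$. Choose $y$ so that the average of $d(U_y;U_{y'})$ over $y'$ is at most $\delta$. Then
\begin{equation*}
|H(U_y)-H(U|Y)|\leq2\delta\quad\textrm{and}\quad d(U_y;U_y)\leq2\delta.
\end{equation*}
Proposition \ref{prop.99} now gives a finite subgroup $\Gamma$ with $H(U|Y)=\log|\Gamma|+O(\delta)$. In both cases the hypotheses force $\Gamma$ to be trivial, so $H(U|Y)=O(\delta)$.
\end{proof}

The next proposition shows that dilating by a multiple of a large prime is expensive unless the entropy is small. Here and in \S\ref{sec.weyl} we split a distance into conditional distances using the chain rule; this is the fibring argument of \cite{GMT}.

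\begin{proposition}\label{prop.prime}
Suppose that $U$ takes values in $\C$, that $j$ is a positive integer divisible by a prime $p$, and that $\delta:=d(U;jU)\leq\frac12\log p$. Then $H(U)=O((1+\delta)^2)$.
\end{proposition}
\begin{proof}
Let $U'$ be an independent copy of $U$. Apply a $\Q$-linear map $\C\to\Q$ which is injective on the ranges of $U$ and $U-jU'$, and clear denominators. This changes neither $H(U)$ nor $\delta$, so we may assume that $U$ is integer-valued.

For an integer-valued variable $T$ and $i\geq0$ put
\begin{equation*}
f_i(T):=H(T\bmod p^{i+1}\mid T\bmod p^i),
\end{equation*}
and put $f_i(T):=0$ for $i<0$. Then $\sum_if_i(T)=H(T)$. Write $f_i$ for $f_i(U)$, and let $v\geq1$ be the exponent of $p$ in $j$, so that $f_i(-jU)=f_{i-v}$. Conditioning on $U'$ or on $U$ shows that $f_i(U-jU')\geq\max\{f_i,f_{i-v}\}$. Hence
\begin{equation*}
\sum_i\max\{f_i-f_{i-v},0\}\leq H(U-jU')-H(U)=\delta.
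\end{equation*}
Telescoping along $i,i-v,i-2v,\dots$ gives $f_i\leq\delta\leq\frac12\log p$ for every $i$.

Let $Y_i:=U\bmod p^i$, and let $U_i\in\Z/p\Z$ be the coefficient of $p^i$ in the $p$-adic expansion of $U$, so that $H(U_i|Y_i)=f_i$. Define $Y_i'$ and $U_i'$ from $U'$ in the same way. Given $Y_i$ and $Y_i'$, the residue of $U-U'$ modulo $p^{i+1}$ determines and is determined by $U_i-U_i'$. Thus $f_i(U-U')\geq H(U_i-U_i'|Y_i,Y_i')$, and summing over $i$ gives
\begin{equation*}
\sum_{i\geq0}d(U_i|Y_i;U_i|Y_i)\leq d(U;U)\leq2\delta.
\end{equation*}
By Lemma \ref{lem.growth} we get $\sum_i\min\{1,f_i\}=O(\delta)$. The result follows, since $f_i\leq(1+\delta)\min\{1,f_i\}$.
\end{proof}

\section{Differential operators: the proof of Theorem \ref{thm.weyl}}\label{sec.weyl}

Throughout this section $N:=\log n$ is large, implied constants may depend on $r$, and $\Sigma A$ is the sum in Theorem \ref{thm.weyl}. The standard basis of $\Z^r$ is $e_1,\dots,e_r$. We need one fact from elementary sieve theory.

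\begin{lemma}\label{lem.sieve}
Suppose that $l$ is sufficiently large and $J$ is a set of at least $l$ consecutive integers. Then at least a third of the elements of $J$ have a prime factor greater than $l^{1/4}$.
\end{lemma}
\begin{proof}
Let $\sigma$ be the sum of the reciprocals of the primes in $(l^{1/4},l^{1/2}]$. By Mertens' theorem $\sigma=\log2+o(1)$. There are $o(l^{1/2})$ of these primes, so by Bonferroni's inequality at least $(\sigma-\sigma^2/2)|J|-o(l)$ elements of $J$ are divisible by one of them. Finally, $\log2-(\log2)^2/2>1/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weyl}]
For the upper bound put $l:=\lceil(N/\log N)^{1/(r+1)}\rceil$ and $R:=\lceil n^{1/l^r}\rceil$. Let $A$ consist of any $n$ polynomials with degree less than $l$ in each variable and integer coefficients in $[0,R)$. The elements of $\Sigma A$ have degree at most $l$ in each variable and integer coefficients in $[0,(1+r+rl)R)$. Therefore
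\begin{equation*}
\log(|\Sigma A|/n)=O(l^r\log l+N/l)=O\left(N^{r/(r+1)}(\log N)^{1/(r+1)}\right).
\end{equation*}

For the lower bound suppose that $|A|=n$ and put $\kappa:=\log(|\Sigma A|/n)>0$. We may assume that
\begin{equation}\label{eq.kappa}
\kappa\leq N^{1-1/(2r+2)},
\end{equation}
since otherwise there is nothing to prove. Let $X$ be uniform on $A$. For $m\in\Z^r$ let $U_m$ be the coefficient of $x^m$ in $X$, which is zero if $m$ has a negative coordinate. Let $Y_m$ be the list of the $U_{m'}$ with $m'$ lexicographically larger than $m$. Put $h(m):=H(U_m|Y_m)$, so that $\sum_mh(m)=N$. Primes will denote an independent copy of these variables.

We first bound two families of distances. Define
\begin{align*}
a_i(m)&:=d(U_m|Y_m;-U_{m-e_i}|Y_{m-e_i})&&\textrm{for }1\leq i\leq r\textrm{ and }m\in\Z^r,\\
b(m)&:=d(m_1U_m|Y_m;-U_{m-e_1}|Y_{m-e_1})&&\textrm{for }m\in\Z^r\textrm{ with }m_1\geq1.
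\end{align*}
The coefficient of $x^m$ in $X+x_iX'$ is $U_m+U'_{m-e_i}$, and the coefficients of all larger monomials are determined by $Y_m$ and $Y'_{m-e_i}$. The chain rule therefore gives
\begin{equation}\label{eq.a}
\sum_ma_i(m)\leq H(X+x_iX')-N\leq\kappa.
\end{equation}
Similarly the coefficient of $x^{m-e_1}$ in $\partial_1X+X'$ is $m_1U_m+U'_{m-e_1}$, so
\begin{equation*}
N+\kappa\geq H(\partial_1X+X')\geq\sum_{m:m_1\geq1}b(m)+N-\frac12\sum_{m:m_1=0}h(m).
\end{equation*}
When $m_1=0$ we have $a_1(m)=h(m)/2$, so (\ref{eq.a}) shows that the $b(m)$ sum to at most $2\kappa$. Writing $c(m):=a_1(m)+b(m)$, we conclude that
\begin{equation}\label{eq.c}
\sum_{m:m_1\geq1}c(m)\leq3\kappa.
\end{equation}

Next we claim that if $m_1\geq1$ is divisible by a prime $p$, then
\begin{equation}\label{eq.dichotomy}
c(m)>\tfrac12\log p\quad\textrm{or}\quad h(m-e_1)=O((1+c(m))^2).
\end{equation}
Write $T_z$ for $(-U_{m-e_1}|Y_{m-e_1}=z)$. We can choose $y$ so that, for $U:=(U_m|Y_m=y)$, the average over $z$ of $d(U;T_z)+d(m_1U;T_z)$ is at most $c(m)$. Then
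\begin{equation*}
d(U;m_1U)\leq c(m)\quad\textrm{and}\quad h(m-e_1)\leq H(U)+2c(m),
\end{equation*}
and (\ref{eq.dichotomy}) follows from Proposition \ref{prop.prime}.

It remains to find many $m$ for which (\ref{eq.dichotomy}) forces $c(m)$ to be large. The triangle inequality gives $d(U_m|Y_m;U_m|Y_m)\leq2a_1(m)$, so by Lemma \ref{lem.growth} and (\ref{eq.a}) we have $\sum_m\min\{1,h(m)\}=O(\kappa)$. Put $t_0:=(\log N)^3$ and $E_t:=\{m:h(m)>t\}$. In view of (\ref{eq.kappa}),
\begin{equation*}
\int_{t_0}^\infty|E_t|\,dt=N-\sum_m\min\{t_0,h(m)\}=N-O(t_0\kappa)\geq N/2.
\end{equation*}
Moreover $|h(m)-h(m-e_i)|\leq2a_i(m)$, so for each $i$
\begin{equation*}
\int_0^\infty|E_t\setminus(E_t+e_i)|\,dt=\frac12\sum_m|h(m)-h(m-e_i)|\leq\kappa.
\end{equation*}
Now put $l:=N/(4r\kappa)$, which by (\ref{eq.kappa}) satisfies $\log l\gg\log N$. Comparing the last two displays, there is some $t\geq t_0$ for which $E:=E_t$ is non-empty and
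\begin{equation*}
\sum_{i=1}^r|E\setminus(E+e_i)|\leq\frac{|E|}{2l}.
\end{equation*}
Thus in each coordinate direction $E$ splits into at most $|E|/(2l)$ maximal runs of consecutive points. In particular the projection of $E$ along each coordinate axis has at most $|E|/(2l)$ points, and the Loomis--Whitney inequality gives $|E|\geq(2l)^r$.

The runs in direction $e_1$ with fewer than $l$ points cover at most half of $E$. Apply Lemma \ref{lem.sieve} to the other runs, translated by $e_1$. We obtain at least $|E|/6$ points $m\in E+e_1$ for which $m_1$ has a prime factor greater than $l^{1/4}$. Each of them has $m_1\geq1$ and $h(m-e_1)>(\log N)^3$, so both alternatives in (\ref{eq.dichotomy}) give $c(m)\gg\log N$. By (\ref{eq.c}),
\begin{equation*}
\kappa\gg|E|\log N\gg(N/\kappa)^r\log N.
\end{equation*}
Hence $\kappa\gg N^{r/(r+1)}(\log N)^{1/(r+1)}$, as required.
\end{proof}

\end{document}
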